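\documentclass[10pt, oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Irrep}{\mathrm{Irrep}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Tensor Quasi-Randomness via a Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In \cite{Sel22}, Sellke proved that four properties of a large finite group are equivalent. One says that all non-trivial conjugacy classes are large, and another that any three representations of Plancherel measure $\Omega(1)$ have a tensor product containing every irreducible. We give a short proof of the full equivalence. The hardest step, which originally used induced representations and an iterative sumset construction, is replaced by one application of Parseval's identity to a random walk.
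\end{abstract}

\section{Introduction}

A theorem of Gowers \cite{Gow08} says that low-dimensional representations are the only obstruction to three dense subsets of a finite group $G$ multiplying to all of $G$. Sellke \cite{Sel22} found the analogous statement for tensor products of representations, where the obstruction is a small conjugacy class. Related growth and covering results for groups of Lie type appear in \cite{LST21}.

Write $\Irrep(G)$ for the set of irreducible complex representations of $G$ up to isomorphism, and say that a representation \emph{covers} $\Irrep(G)$ if it contains each of them. Let $c(G)$ be the least size of a conjugacy class other than $\{e\}$.

\begin{defn}
The \emph{Plancherel measure} of $\lambda\in\Irrep(G)$ is $M_G(\lambda)=\dim(\lambda)^2/|G|$. For any representation $V$ we set $M_G(V)=\sum_{\lambda\subseteq V}M_G(\lambda)$, each irreducible constituent being counted once.
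\end{defn}

We will prove the main theorem of \cite{Sel22}, stated here with its quantifiers written out.

\begin{thm}[{\cite[Theorem 1.2]{Sel22}}]\label{thm:main}
Fix an integer $m\geq 3$ and let $G$ run through a sequence of non-trivial finite groups. The following conditions, which define \emph{tensor quasi-randomness}, are equivalent.
\begin{enumerate}
\item\label{it:class} $c(G)\to\infty$.
\item\label{it:prod} For each $\delta>0$, eventually $V_1\otimes V_2\otimes V_3$ covers $\Irrep(G)$ for all $G$-representations $V_1,V_2,V_3$ with $M_G(V_i)\geq\delta$.
\item\label{it:power} For each $\delta>0$, eventually $M_G(V^{\otimes m})>\frac12$ for all $G$-representations $V$ with $M_G(V)\geq\delta$.
\item\label{it:normal} For each $k$, eventually $G$ has no non-trivial normal subgroup of order at most $k$, and no normal subgroup of index at most $k$ (including $G$ itself) with non-trivial center.
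\end{enumerate}
\end{thm}

Most of the original proof goes into $\ref{it:power}\implies\ref{it:normal}$. The two kinds of normal subgroup are treated separately. For a subgroup $N$ with center $K$, characters are induced from $K$ to $N$ and then to $G$, and the results are analyzed with the Mackey formula. An iterative algorithm, controlled by a covering lemma for sumsets, then produces a large $G/N$-invariant set of characters of $K$ whose $m$-fold sumset is small.

We avoid all of these steps by proving $\ref{it:power}\implies\ref{it:class}$ directly. Given $g\neq e$ with $k$ conjugates, let $V$ be the sum of the irreducibles on which $g$ acts within $1/m$ of the identity. Then $V^{\otimes m}$ is small, because eigenvalues multiply under tensor product. On the other hand $V$ is large, because the random walk generated by the conjugates of $g$ spreads only polynomially fast. The construction involves no subgroups and no cases. It also improves the constants: we get $M_G(V)\geq\frac12(4km)^{-3k}$, whereas the route through a subgroup of index up to $k!$ gives about $(10\,k!\,m)^{-(k!+1)}$.

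The ingredients are classical. The constituents of $V$ form a kind of Bohr set (see \cite[Section 4.4]{TV06}), dual to the set used for products of subsets in the appendix of \cite{Sel22}. Polynomial growth comes from the rearrangement argument behind Dietzmann's lemma \cite[14.5.7]{Rob96}. Counting walks to find many eigenvalues near the top of a spectrum is the usual moment method. The closest instance we know is Cioab\u{a}'s for abelian Cayley graphs \cite{Cio06}; see also \cite[Section 5]{dOJ+24}. For the other implications, which were already short, we follow \cite{Sel22} in condensed form. Nothing beyond basic character theory is assumed.

\subsection{Preliminaries}

All representations are finite-dimensional and, without loss of generality, unitary. The regular representation $\mathbb C[G]$ contains $\dim(\lambda)$ copies of each irreducible $\lambda$. By Schur's lemma, a central element $z=\sum_x z(x)\,x$ of $\mathbb C[G]$ acts on $\lambda$ as a scalar $z_\lambda$. Computing the trace of $z^*z$ on $\mathbb C[G]$ in two ways gives Parseval's identity
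\begin{equation}\label{eq:parseval}
\sum_{x\in G}|z(x)|^2=\sum_{\lambda\in\Irrep(G)}M_G(\lambda)\,|z_\lambda|^2 .
\end{equation}

\section{Covering $\Irrep(G)$ when $c(G)$ is Large}

The implication $\ref{it:class}\implies\ref{it:prod}$ is immediate from the next proposition. Its proof is Sellke's H\"older argument \cite[Theorem 2.3]{Sel22}, with the $\ell^2$ norms evaluated exactly.

\begin{prop}
Let $a_i=M_G(V_i)$. If $a_1a_2a_3>1/c(G)$, then $V_1\otimes V_2\otimes V_3$ covers $\Irrep(G)$.
\end{prop}

\begin{proof}
Put $f_i=\frac1{|G|}\sum_{\lambda\subseteq V_i}\dim(\lambda)\chi^\lambda$. Then $f_i(e)=a_i$, and $\sum_x|f_i(x)|^2=a_i$ by orthogonality of characters. As $f_3$ is a class function, it follows that $c(G)|f_3(x)|^2\leq a_3$ for $x\neq e$.

Suppose an irreducible $\mu$ is missing from $V_1\otimes V_2\otimes V_3$. The function $f_1f_2f_3$ is a linear combination of characters of subrepresentations of this product, so it is orthogonal to $\chi^\mu$. Isolating the term $x=e$ in the inner product, and using $|\chi^\mu(x)|\leq\chi^\mu(e)$ and then Cauchy--Schwarz, we get
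\[
a_1a_2a_3\leq\sum_{x\neq e}|f_1(x)f_2(x)f_3(x)|\leq\sqrt{a_1a_2}\,\sqrt{a_3/c(G)} .
\]
Hence $a_1a_2a_3\leq 1/c(G)$.
\end{proof}

\section{Remaining Implications of Theorem~\ref{thm:main}}

If $U$ covers $\Irrep(G)$ and $W\neq0$, then $\Hom_G(\lambda,U\otimes W)\cong\Hom_G(\lambda\otimes W^*,U)\neq0$ for every irreducible $\lambda$. Taking $U=V^{\otimes3}$ and $W=V^{\otimes(m-3)}$ gives $\ref{it:prod}\implies\ref{it:power}$. Next we deal with condition~\ref{it:normal}, which needs no representation theory.

\begin{proof}[Proof of Theorem~\ref{thm:main}, equivalence $\ref{it:class}\iff\ref{it:normal}$]
An element has at most $k$ conjugates if it lies in a normal subgroup of order at most $k$, or in the center of a subgroup of index at most $k$. Thus $\ref{it:class}\implies\ref{it:normal}$.

Conversely, let $C\neq\{e\}$ be a conjugacy class of size at most $k$. It generates a non-trivial normal subgroup $H$. The kernel $N$ of the conjugation action of $G$ on $C$ is normal of index at most $k!$, and $H\cap N$ is central in $N$. So either $N$ has non-trivial center, or $H$ embeds in $G/N$ and $|H|\leq k!$. Thus $\ref{it:normal}\implies\ref{it:class}$.
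\end{proof}

\subsection{Tensor power condition implies conjugacy class condition}

We need two counting lemmas. The first will show that $V^{\otimes m}$ is small, and the second that $V$ is large.

\begin{lem}\label{lem:half}
Let $g\neq e$. If every eigenvalue $\omega$ of $g$ on a representation $W$ satisfies $|\omega-1|<1$, then $M_G(W)\leq\frac12$.
\end{lem}

\begin{proof}
The hypothesis puts the eigenvalues in the arc $I=\{\exp(i\theta):|\theta|<\pi/3\}$. The copies in $\mathbb C[G]$ of the constituents of $W$ have total dimension $M_G(W)|G|$. It therefore suffices to show that at most half of the eigenvalues of $g$ on $\mathbb C[G]$, counted with multiplicity, lie in $I$.

Let $r\geq2$ be the order of $g$. Since $g$ permutes the standard basis of $\mathbb C[G]$ in $r$-cycles, these eigenvalues are the $r$-th roots of unity, with equal multiplicities. Rotation by the angle $2\pi\lfloor r/2\rfloor/r\in[2\pi/3,\pi]$ permutes these roots and carries $I$ to an arc disjoint from $I$. So $I$ contains at most half of them.
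\end{proof}

\begin{lem}\label{lem:growth}
If $C=\{g_1,\dots,g_k\}$ is a conjugacy class, then at most $(n+1)^k$ elements of $G$ are products of $n$ or fewer elements of $C$.
\end{lem}

\begin{proof}
Among the words in $g_1,\dots,g_k$ with a given length and a given product, take the lexicographically first. It has no adjacent pair $g_jg_i$ with $j>i$, since this could be replaced by the earlier pair of letters $g_i,\ g_i^{-1}g_jg_i$. Hence each element in question equals $g_1^{n_1}\cdots g_k^{n_k}$ for some $0\leq n_1,\dots,n_k\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, implication $\ref{it:power}\implies\ref{it:class}$]
If condition~\ref{it:class} fails, then $c(G)$ takes a fixed value $k$ along a subsequence. For such $G$, choose $g\neq e$ whose conjugacy class $C$ has size $k$. Let $V$ be the direct sum of those irreducibles on which every eigenvalue $\omega$ of $g$ satisfies $|\omega-1|<1/m$. Each eigenvalue of $g$ on $V^{\otimes m}$ is a product $\omega_1\cdots\omega_m$ of such numbers, and
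\[
|\omega_1\cdots\omega_m-1|\leq\sum_{i=1}^m|\omega_i-1|<1.
\]
Lemma~\ref{lem:half} gives $M_G(V^{\otimes m})\leq\frac12$.

To bound $M_G(V)$ from below, consider the step distribution of the lazy random walk generated by $C$:
\[
T=\frac1k\sum_{h\in C}\frac{e+h}{2}\in\mathbb C[G].
\]
This element is central and is an average of group elements, so it acts on each irreducible $\lambda$ as a scalar $T_\lambda$ with $|T_\lambda|\leq1$. If $\lambda\not\subseteq V$, then $\lambda$ contains a unit vector $v$ with $gv=\omega v$ and $|\omega-1|\geq1/m$. By convexity,
\[
|T_\lambda|^2=\|Tv\|^2\leq\frac1k\sum_{h\in C}\Big\|\frac{v+hv}{2}\Big\|^2
\leq\frac{k-1}{k}+\frac{|1+\omega|^2}{4k}
=1-\frac{|1-\omega|^2}{4k}\leq1-\frac1{4km^2}.
\]
The coefficients of $T^n$ sum to $1$, and by Lemma~\ref{lem:growth} at most $(n+1)^k$ of them are non-zero. Cauchy--Schwarz and \eqref{eq:parseval} therefore give, for every $n\geq1$,
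\begin{equation}\label{eq:key}
\frac1{(n+1)^k}\leq\sum_{x\in G}|T^n(x)|^2=\sum_{\lambda}M_G(\lambda)|T_\lambda|^{2n}\leq M_G(V)+\Big(1-\frac1{4km^2}\Big)^{n}.
\end{equation}
The left side decays polynomially in $n$ and the last term exponentially. Taking $n$ large in terms of $k$ and $m$ yields $M_G(V)\geq\delta$ for some $\delta>0$ depending only on $k$ and $m$. So condition~\ref{it:power} fails, and Theorem~\ref{thm:main} is proved.
\end{proof}

For the explicit constant quoted in the introduction, put $L=4km$ and $n=L^3-1$. Then $n/(4km^2)\geq4kL-1\geq3kL+1$, so the last term of \eqref{eq:key} is at most $\exp(-3kL-1)\leq\frac12L^{-3k}$. The left side equals $L^{-3k}$, and hence $M_G(V)\geq\frac12(4km)^{-3k}$.

\end{document}
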